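# A short proof of the Gabe–Miller theorem on $\mathrm K_1^\Delta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabe and Miller introduced a functor $\mathrm K_1^\Delta$ on C\*-algebras. They proved that it is stable, is invariant under asymptotic unitary equivalence, fits into an exact sequence with K-theory and traces, and agrees with unitary algebraic $\mathrm K_1$ on unital separable simple exact finite pure algebras. We give a short elementary proof of all four statements. The main new step cancels the positive and negative parts of a trace-zero element against each other. No classification theorem, stable rank theorem or analysis of traces on infinite products is needed.

## 1. Introduction

### Notation

Let $A$ be a C\*-algebra and $P=\operatorname{Ped}(A)$ its smallest dense ideal. Every \*-homomorphism maps the Pedersen ideal into the Pedersen ideal. The hereditary C\*-subalgebra generated by a finite subset of $P$ lies in $P$ [Pe, §5.6]. Call such subalgebras $D$ *local*. They form a directed family with union $P$, so $\mathrm K_*(A)=\varinjlim \mathrm K_*(D)$.

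Let $T_{\mathbb R}(A)$ be the space of self-adjoint tracial functionals on $P$ that are bounded on every C\*-subalgebra of $P$, with the weak\* topology [GM1]. Traces are extended to matrices without normalisation. Let $V(A)=T_{\mathbb R}(A)^*$, with the topology of uniform convergence on compact sets. For $a\in M_n(P)_{\rm sa}$, put $\hat a(\tau)=\tau(a)$. By weak\* duality, every element of $V(A)$ is $\hat a$ for some $a\in P_{\rm sa}$.

The pairing $\rho\colon \mathrm K_0(A)\to V(A)$ is given by $\rho([p]-[q])=\widehat{p-q}$, for projections $p,q$ over the unitisation of $P$ with $p-q\in M_n(P)$.

Let $U_n(P)$ be the group of unitaries in $1+M_n(P)$. Every norm-continuous path $\gamma$ in $U_n(P)$ has a de la Harpe–Skandalis determinant $\operatorname{Det}\gamma\in V(A)$, constructed in §2. The group $\mathrm K_1^\Delta(A)$ is obtained from $U_\infty(P)$ by identifying the endpoints of paths of determinant zero. Its topology is recalled in §3.

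For unital $A$, the group $\mathrm K_1^{\rm alg}(A)$ is the abelianisation of $U_\infty(A)$, with the quotient of the inductive limit topology. A bar over either group denotes its quotient by the closure of $\{0\}$.

### The theorem

The main theorem of [GM2] and its Hausdorff version are as follows.

**Theorem A.** *$\mathrm K_1^\Delta$ is a functor to topological abelian groups with the following properties.*

1. *The corner inclusion induces a topological isomorphism $\mathrm K_1^\Delta(A)\to \mathrm K_1^\Delta(A\otimes\mathcal K)$.*
2. *If $\phi,\psi\colon A\to B$ are asymptotically unitarily equivalent via multiplier unitaries, then $\mathrm K_1^\Delta(\phi)=\mathrm K_1^\Delta(\psi)$.*
3. *There is a natural exact sequence*
$$\mathrm K_0(A)\xrightarrow{\rho}V(A)\xrightarrow{\rm Th}\mathrm K_1^\Delta(A)\to \mathrm K_1(A)\to0 .$$
4. *Let $A$ be unital, simple, finite and pure. Suppose that $A$ is exact, or just that its 2-quasitraces are traces. Then the natural map $\mathrm K_1^{\rm alg}(A)\to \mathrm K_1^\Delta(A)$ is a topological isomorphism.*

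**Theorem B.** *The functor $\overline{\mathrm K}{}_1^\Delta$ is stable and is invariant under approximate unitary equivalence. There is a natural exact sequence*
$$0\to V(A)/\overline{\rho(\mathrm K_0(A))}\to\overline{\mathrm K}{}_1^\Delta(A)\to \mathrm K_1(A)\to0 .$$
*For every unital $A$, the natural map $\overline{\mathrm K}{}_1^{\rm alg}(A)\to\overline{\mathrm K}{}_1^\Delta(A)$ is a topological isomorphism.*

### Previous proofs

The determinant and the exact sequences go back, for bounded traces, to de la Harpe–Skandalis [HS] and Thomsen [Th].

The deepest part of Theorem A is (4). Gabe and Miller deduce it from Lin's stable rank one theorem [Li] and the theorem of Ng and Robert on the kernel of the determinant [NR1]. The latter uses classification by the Cuntz semigroup to embed an algebra of nuclear dimension one in $A$.

The shortest earlier route we know combines two other papers. Ng and Robert [NR2] show that trace-zero elements of such an algebra are sums of three commutators. Their proof passes through traces on infinite products of C\*-algebras and uses Fack's summation technique [Fa]. Robert [Ro] passes from additive to multiplicative commutators by the first Kashiwara–Vergne equation, and so computes the kernel of the determinant on invertibles. Recent single-commutator theorems [Bu, CM] concern narrower classes of algebras.

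### What is new

The proof has three simplifications.

- Lemma 4 reduces the norm of a trace-zero element by a quarter, using four explicit commutators. It replaces the classification argument of [NR1] and the argument with infinite products in [NR2].
- Lemma 2 obtains the analytic estimate behind A(2) from a four-term identity. The corresponding step in [GM2] uses operator monotonicity and the Jordan decomposition of unbounded traces.
- The exact sequence is read directly from paths. The factorisations into commutators and trace-zero exponentials used for it in [GM2] are not needed.

We keep three known devices and prove them in full: a homotopy argument from [GM2] (Lemma 1), Fack's summation (Lemma 5 and Proposition 6), and the Kashiwara–Vergne argument (Lemma 7). Beyond textbook material, we use only the standard facts (R) and (C) about Cuntz comparison stated in §4.

The separability assumptions made in [GM2] for A(2) and A(4) are not used. We do not revisit the applications in [GM2] to classification and group actions.

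## 2. Traces and the determinant

Fix $\tau\in T_{\mathbb R}(A)$ and a local subalgebra $D$, and put $C=\|\tau|_{M_n(D)}\|$. Any $a\in M_n(D)$ factors as $a=bc$ in $M_n(D)$ with $\|b\|\|c\|=\|a\|$. For $m\in M_n(\mathcal M(A))$ we have $cmb\in M_n(D)$, since $D$ is hereditary. Therefore
$$\tau(am)=\tau(cmb)=\tau(ma),\qquad |\tau(am)|\le C\|a\|\|m\|. \tag{1}$$
In particular, $\tau$ is invariant under conjugation by any multiplier unitary $v$. The inequality thus holds with the same $C$ for $a\in vM_n(D)v^*$.

For skew-adjoint $x,y$ of norm below a universal constant, the Baker–Campbell–Hausdorff formula in Dynkin's form gives
$$\log(e^ye^x)=x+y+[x,F_0(x,y)]+[y,G_0(x,y)]. \tag{2}$$
Here $F_0$ and $G_0$ are absolutely convergent real Lie series with no constant term. Fix $\varepsilon_0\in(0,\frac12)$ such that (2) applies to logarithms of unitaries within $\varepsilon_0$ of $1$.

For $u,v\in U_n(P)$ with $\|u-v\|<\varepsilon_0$, put
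$$\ell(u,v)=\Big(\tfrac1{2\pi i}\log(u^*v)\Big)^{\wedge}\in V(A).$$
Applying traces to (2) inside a suitable $M_n(D)$ gives
$$\ell(u,v)+\ell(v,w)=\ell(u,w)$$
whenever $u,v,w$ are pairwise within $\varepsilon_0$. Divide a path $\gamma$ into pieces of diameter less than $\varepsilon_0$, and define
$$\operatorname{Det}\gamma=\sum_j\ell(\gamma(t_{j-1}),\gamma(t_j)).$$
Refining the partition does not change this sum. Cutting a homotopy into small squares shows that it is invariant under homotopies fixing the endpoints.

For a piecewise $C^1$ path over a C\*-subalgebra of $P$, these sums, evaluated at $\tau$, converge as the mesh shrinks to
$$\frac1{2\pi i}\int\tau(\gamma^*\gamma')\,dt. \tag{3}$$
Gabe and Miller define the determinant by applying (3) to a homotopic path of this kind, so the two definitions agree.

The determinant is natural, is additive under concatenation, and changes sign under reversal. It is unchanged by conjugation by a fixed multiplier unitary, by multiplication on either side by a fixed element of $U_n(P)$, and by adding a constant direct summand. The square $(s,t)\mapsto\gamma(s)\eta(t)$ then gives
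$$\operatorname{Det}(\gamma\eta)=\operatorname{Det}\gamma+\operatorname{Det}\eta .$$
Hence $\mathrm K_1^\Delta(A)$ is a quotient group of $U_\infty(P)$, functorially in $A$.

The path $t\mapsto e^{2\pi ita}$ on $[0,1]$ has determinant $\hat a$. For any path $\gamma$ on $[0,1]$, the logarithms in the definition give $a_j\in M_n(P)_{\rm sa}$ with
$$\gamma(1)=\gamma(0)e^{2\pi ia_1}\cdots e^{2\pi ia_k},\qquad \operatorname{Det}\gamma=\sum_j\hat a_j. \tag{4}$$
So $\gamma$ can be replaced by a path in a single $U_n(D)$, with $D$ local, having the same endpoints and determinant.

**Lemma 1.** *Let $u\in U_n(P)$, and let $(v_t)_{t\in[0,1]}$ be a norm-continuous path of unitaries in $M_n(\mathcal M(A))$. Then $t\mapsto v_tuv_t^*$ has determinant zero. Moreover, $[vuv^*]=[u]$ in $\mathrm K_1^\Delta(A)$ for every unitary $v\in M_n(\mathcal M(A))$. In particular, $\mathrm K_1^\Delta(A)$ is abelian.*

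*Proof.* Let $(w_s)$ be the usual rotation path in $U_{2n}(P)$ from $u\oplus u^*$ to $1$. Consider the square
$$(s,t)\mapsto(v_t\oplus1)w_s(v_t\oplus1)^* .$$
The sides $t=0$ and $t=1$ have equal determinants, and the side $s=1$ is constant. So the remaining side, $v_tuv_t^*\oplus u^*$, has determinant zero.

For the second assertion, apply the first to $u\oplus1$ and a path from $1$ to $v\oplus v^*$. ∎

**Lemma 2.** *Let $\tau,D,C$ be as in (1), and let $u,w\in U_n(D)$. Let $u'=vuv^*$ for a multiplier unitary $v$. If $\|u'-w\|<\varepsilon_0$, then*
$$|\ell(u',w)(\tau)|\le C\|u'-w\| .$$

*Proof.* Put $a=w-1$, $b=u'-1$ and $z=a-b=w-u'$. Let $e$ run through an approximate unit of $M_n(D)$, and put $f=vev^*$. Then
$$z=ez+(1-e)zf+(1-e)a(1-f)-(1-e)b(1-f).$$
Multiply by a multiplier $m$ and apply $\tau$. By (1), applied to $e$ and to $f$, each of the first two terms contributes at most $C\|z\|\|m\|$. The last two contribute at most $C\|(1-e)a\|\|m\|$ and $C\|b(1-f)\|\|m\|$, which tend to zero. Hence
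$$|\tau(zm)|\le2C\|z\|\|m\| .$$
The power series of the logarithm gives $\log(u'^*w)=u'^*zg$ with $\|g\|\le2$. Taking $m=gu'^*$ yields $|\ell(u',w)(\tau)|\le\frac{4C}{2\pi}\|z\|$. ∎

## 3. Proof of Theorem A(1)–(3)

### The exact sequence

For $f\in V(A)$, choose a path $\gamma$ starting at $1$ with determinant $f$, and put $\operatorname{Th}(f)=[\gamma(1)]$. An exponential path is one such choice. Two choices have endpoints joined by a path of determinant zero, so $\operatorname{Th}$ is well defined. Pointwise multiplication of paths shows that it is a homomorphism. It is natural, and for every path $\gamma$,
$$[\gamma(1)]-[\gamma(0)]=\operatorname{Th}(\operatorname{Det}\gamma). \tag{5}$$

Since $\mathrm K_1(A)=\varinjlim \mathrm K_1(D)$, the map $\mathrm K_1^\Delta(A)\to \mathrm K_1(A)$ is onto. For the same reason, its kernel consists of the classes of unitaries connected to $1$ in some $U_n(P)$. This is the image of $\operatorname{Th}$.

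By definition, $\ker\operatorname{Th}$ is the set of determinants of loops at $1$. By (4), we need only consider loops over local subalgebras $D$. By Bott periodicity, these are, up to stable homotopy, the loops
$$\gamma(t)=e^{-2\pi itq}e^{2\pi itp},$$
where $p,q$ are projections over the unitisation of $D$ and $p-q\in M_n(D)$. For such a loop,
$$\gamma^*\gamma'=2\pi i\,e^{-2\pi itp}(p-q)e^{2\pi itp},$$
so (3) gives $\operatorname{Det}\gamma=\widehat{p-q}$. Thus $\ker\operatorname{Th}=\rho(\mathrm K_0(A))$, proving A(3).

### The topology

A basic open set in [GM2] consists of the classes reached from a class $x$ by paths with determinant in
$$O=\Big\{f:\sup_{\tau\in S}|f(\tau)|<\varepsilon\Big\},$$
where $S\subseteq T_{\mathbb R}(A)$ is compact. By (5), this set is $x+\operatorname{Th}(O)$. These sets therefore define the group topology for which $\operatorname{Th}$ is continuous and open.

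A \*-homomorphism induces a continuous map of trace spaces, and hence continuous maps on $V$ and on $\mathrm K_1^\Delta$.

### Asymptotic unitary equivalence

Suppose that $v_t\phi(\cdot)v_t^*\to\psi$ pointwise in norm as $t\to\infty$. For $u\in U_n(P)$, put $u_t=v_t\phi(u)v_t^*$ and $u_\infty=\psi(u)$, with all maps unitised and amplified. This is a continuous path on $[0,\infty]$ in $U_n(\operatorname{Ped}B)$.

By Lemma 1, its restriction to $[0,t]$ has determinant zero. Its full determinant therefore equals $\ell(u_t,u_\infty)$ for all large $t$. By Lemma 2, this tends to zero at every trace, so the full determinant is zero. Thus $[\psi(u)]=[u_0]$, and $[u_0]=[\phi(u)]$ by Lemma 1. This proves A(2).

### Stability

The following fact is in [GM1]. We give a direct proof.

**Lemma 3.** *Let $B=A\otimes\mathcal K$. Restriction to the corner $A=e_{11}Be_{11}$ is a linear homeomorphism $T_{\mathbb R}(B)\to T_{\mathbb R}(A)$.*

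*Proof.* The elements $xay$, with $a\in P$, $x\in Be_{11}$ and $y\in e_{11}B$, span a dense ideal of $B$ contained in $\operatorname{Ped}B$. By minimality they span $\operatorname{Ped}B$. If $\sigma\in T_{\mathbb R}(B)$ restricts to $\tau$, then
$$\sigma(xay)=\tau(ayx). \tag{6}$$
So $\sigma$ is determined by $\tau$ and depends continuously on it.

Conversely, given $\tau$, define $\sigma(b)=\sum_k\tau(b_{kk})$ for $b\in\operatorname{Ped}B$. For $b=xay$, the partial sums are $\tau(a\sum_{k\le N}y_kx_k)$. By (1), they converge to $\tau(ayx)$. So $\sigma$ is a well-defined self-adjoint extension of $\tau$ satisfying (6).

For $m\in B$, both $\sigma(mxay)$ and $\sigma(xaym)$ equal $\tau(aymx)$. Thus $\sigma$ is tracial, and $m\mapsto\sigma(bm)$ is bounded for each $b\in\operatorname{Ped}B$. By Cohen factorisation, every null sequence in a C\*-subalgebra $D\subseteq\operatorname{Ped}B$ has the form $(bm_k)$, with $b\in D$ and $m_k\to0$. Hence $\sigma|_D$ is bounded. ∎

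So $V(A)\to V(B)$ is a topological isomorphism. K-theory is stable, so A(3) and the five lemma show that $\mathrm K_1^\Delta(A)\to \mathrm K_1^\Delta(B)$ is bijective. It is a homeomorphism because both maps $\operatorname{Th}$ are continuous and open. This proves A(1).

## 4. Trace-zero elements are sums of commutators

In this section $A$ satisfies the hypotheses of A(4). We write $[a]$ for the Cuntz class of a positive element, $\operatorname{her}(a)$ for the hereditary subalgebra it generates, and $d_\tau(a)=\lim_k\tau(a^{1/k})$. An element has *trace zero* if every tracial state vanishes on it.

Purity means that $\operatorname{Cu}(A)$ is almost unperforated and almost divisible. We use the following standard facts.

- **(D)** If $s\ll x$ in $\operatorname{Cu}(A)$, then $2y\le x$ and $s\ll3y$ for some $y$. This is the definition of almost divisibility, applied after choosing $s\ll s'\ll x$.
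- **(R)** If $[a]\le[b]$, and $f\ge0$ is continuous and vanishes near $0$, then $f(a)=w^*w$ for some $w$ with $ww^*\in\operatorname{her}(b)$. This is Rørdam's lemma [Rø1, Proposition 2.4]. In particular, if $a,c\in A_+$ and $[a]\le k[c]$, then $f(a)=\sum_{j=1}^kw_j^*w_j$ with $w_j\in\overline{cA}$.
- **(C)** If $a,b\in M_n(A)_+$, $b\ne0$, and $d_\tau(a)\le\frac34d_\tau(b)$ for every tracial state $\tau$, then $[a]\le[b]$. This is a case of strict comparison, the usual reformulation of almost unperforation ([Rø2], [ERS, Proposition 6.2]). For exact $A$, 2-quasitraces are traces by [Ha].

There is at least one tracial state. Otherwise (C) would give $2[1]\le[1]$, contradicting finiteness. Tracial states are faithful because $A$ is simple.

**Lemma 4 (cancellation).** *Let $h\in A_{\rm sa}$ have trace zero. There are $x_1,\dots,x_4\in\operatorname{her}(|h|)$ with $\|x_j\|^2\le\frac14\|h\|$ and*
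$$\Big\|h-\sum_{j=1}^4[x_j^*,x_j]\Big\|\le\tfrac34\|h\| .$$

*Proof.* We may assume $\|h\|=1$. Both $h_+$ and $h_-$ are nonzero, since there is a faithful tracial state. For every tracial state $\tau$, Markov's inequality gives
$$\tfrac23\,d_\tau\big((h_+-\tfrac23)_+\big)\le\tau(h_+)=\tau(h_-)\le d_\tau(h_-).$$
By (C), $[(h_+-\frac23)_+]\le2[h_-]$. The same holds with $h_+$ and $h_-$ exchanged. By (R), we can write
$$(h_+-\tfrac34)_+=x_1^*x_1+x_2^*x_2,\qquad (h_--\tfrac34)_+=x_3x_3^*+x_4x_4^*,$$
with $x_1,x_2\in\overline{h_-A}$ and $x_3^*,x_4^*\in\overline{h_+A}$. These equations imply $x_j\in\operatorname{her}(|h|)$ and $\|x_j\|^2\le\frac14$. Now
$$h-\sum_j[x_j^*,x_j]=\Big(\min(h_+,\tfrac34)-x_3^*x_3-x_4^*x_4\Big)-\Big(\min(h_-,\tfrac34)-x_1x_1^*-x_2x_2^*\Big).$$
Each bracket is a difference of two positive elements of norm at most $\frac34$, so it has norm at most $\frac34$. The brackets lie in the orthogonal algebras $\operatorname{her}(h_+)$ and $\operatorname{her}(h_-)$, so their difference satisfies the same bound. ∎

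Iterating Lemma 4 writes $h$ as an infinite series of commutators. Following Fack, we perform the successive steps in orthogonal subalgebras, so that the series can be collected into finitely many commutators.

**Lemma 5.** *There are hereditary subalgebras $B_0=A,B_1,B_2,\dots$, with $B_1,B_2,\dots$ mutually orthogonal, and contractions $v_{n,1},v_{n,2},v_{n,3}\in\overline{B_{n+1}A}$, such that $\sum_jv_{n,j}^*v_{n,j}$ acts as a unit on $B_n$.*

*Proof.* We construct $a_n,r_n\in A_+$ with $[a_n]=[r_n]$, and numbers $\delta_n>0$. We then put $B_n=\operatorname{her}((a_n-2\delta_n)_+)$. Start with $a_0=r_0=1$ and $\delta_0=\frac14$.

Given stage $n$, let $s=[(a_n-\delta_n)_+]\ll[r_n]$. By (D), there are $z\in(A\otimes\mathcal K)_+$ and $\delta=\delta_{n+1}>0$ with
$$2[z]\le[r_n],\qquad s\le3[(z-3\delta)_+].$$
By (R), $(z-\delta)_+\oplus(z-\delta)_+=w^*w$ for a row $w=(w_1,w_2)$ with $ww^*\in\operatorname{her}(r_n)$. Put
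$$a_{n+1}=w_1w_1^*,\qquad r_{n+1}=w_2w_2^* .$$
These are Cuntz equivalent elements of $\operatorname{her}(r_n)$, and they are orthogonal because $w_1^*w_2=0$. All later $a_m$ lie in $\operatorname{her}(r_{n+1})$, which gives the required orthogonality.

Finally, $(a_{n+1}-2\delta)_+$ is Cuntz equivalent to $(z-3\delta)_+$, so $s\le3[(a_{n+1}-2\delta)_+]$. Apply (R) to $(a_n-\delta_n)_+$, with a function $0\le f\le1$ equal to $1$ on $[\delta_n,\infty)$. This gives the $v_{n,j}$. ∎

**Proposition 6.** *Every trace-zero $h\in A_{\rm sa}$ is a finite sum of commutators.*

*Proof.* Put $h_0=h$. Suppose that $h_n\in(B_n)_{\rm sa}$ has trace zero. Four applications of Lemma 4 subtract 16 commutators of elements of $B_n$. They leave a trace-zero $k\in(B_n)_{\rm sa}$ with $\|k\|\le(\frac34)^4\|h_n\|$. Put
$$h_{n+1}=\sum_{j=1}^3v_{n,j}\,k\,v_{n,j}^*\in B_{n+1}.$$
Then $\|h_{n+1}\|\le\frac{243}{256}\|h_n\|$. With $b=|k|^{1/2}$ and $c=k_+^{1/2}-k_-^{1/2}$, we have
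$$k-h_{n+1}=\sum_{j=1}^3[\,bv_{n,j}^*,\ v_{n,j}c\,].$$
So $h_{n+1}$ has trace zero, and
$$h_n-h_{n+1}=\sum_{j=1}^{19}[x_{n,j},y_{n,j}],\qquad \|x_{n,j}\|,\ \|y_{n,j}\|\le\|h_n\|^{1/2}.$$

For distinct $m,n\ge1$, the relations $B_m\perp B_n$ and $B_{m+1}\perp B_{n+1}$ give $x_{m,j}y_{n,j}=y_{n,j}x_{m,j}=0$. The series $X_j=\sum_{n\ge1}x_{n,j}$ and $Y_j=\sum_{n\ge1}y_{n,j}$ converge absolutely. Therefore
$$\sum_{j=1}^{19}[X_j,Y_j]=\sum_{n\ge1}(h_n-h_{n+1})=h_1 .$$
Adding the 19 commutators whose sum is $h_0-h_1$ finishes the proof. ∎

## 5. Proof of Theorem A(4) and Theorem B

In Lemma 7 and Proposition 8, $A$ is an arbitrary unital C\*-algebra. For $a\in M_n(A)_{\rm sa}$, let $E(a)$ be the class of $e^{2\pi ia}$ in $\mathrm K_1^{\rm alg}(A)$. The next proof is the deformation argument of Kashiwara–Vergne [KV] and Rouvière [Rv]. Its use for C\*-algebras is due to Robert [Ro].

**Lemma 7.** *The map $E$ is additive on $M_n(A)_{\rm sa}$. It vanishes on every self-adjoint element that is a finite sum of commutators.*

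*Proof.* We first show that for small skew-adjoint $a,b$ there are unitaries $u,v$ with
$$e^{a+b}=ue^au^*\,ve^bv^*. \tag{7}$$
The power series $(e^{-s}-1)/s$ and $(1-e^s)/s$ are invertible near $0$. Apply their inverses, at $s=\operatorname{ad}x$ and $s=\operatorname{ad}y$ respectively, to $F_0$ and $G_0$. Then (2) becomes
$$\log(e^ye^x)=x+y+(e^{-x}Fe^x-F)+(G-e^yGe^{-y}),$$
where $F,G$ are again convergent real Lie series with no constant term. Multiply by $e^x$ on the left and by $e^y$ on the right. With $g=e^xe^y$, this gives
$$(\log g)\,g=\big(xe^x+[F,e^x]\big)e^y+e^x\big(ye^y+[G,e^y]\big). \tag{8}$$

Now solve
$$u'=t^{-1}F(x,y)\,u,\qquad v'=t^{-1}G(x,y)\,v,\qquad u(0)=v(0)=1,$$
where $x=t\,uau^*$ and $y=t\,vbv^*$. There is no singularity at $t=0$, since $F$ and $G$ have no constant term. For small $a,b$, the right-hand sides are bounded and Lipschitz in $(u,v)$ when $t\in[0,1]$ and $\|u\|,\|v\|\le2$. The coefficients are skew-adjoint, so the solutions stay unitary and exist on $[0,1]$.

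Along the solution, the right-hand side of (8) is $tg'$. Thus $tg'=(\log g)g$. The curve $\exp(t\log g(1))$ solves the same equation on $(0,1]$ and agrees with $g$ at $t=1$, so it equals $g$. Differentiating at $0$ gives $\log g(1)=a+b$, which is (7).

By (7), $E$ is additive on small elements. Since $E(a)=mE(a/m)$ for every integer $m\geq1$, it is additive everywhere.

Unitaries span $M_n(A)$, and $[u,y]=u(yu)u^*-yu$ for unitary $u$. Taking real parts, we see that a self-adjoint sum of commutators is a sum of terms $ucu^*-c$ with $c$ self-adjoint. The map $E$ vanishes on each of these. ∎

**Proposition 8.** *The natural map $\pi\colon \mathrm K_1^{\rm alg}(A)\to \mathrm K_1^\Delta(A)$ is a continuous open surjection, and*
$$\ker\pi=\{E(h):h\in A_{\rm sa},\ \hat h=0\}\subseteq\overline{\{0\}} .$$

*Proof.* The map exists by Lemma 1, and it is onto because $P=A$. It satisfies $\pi(E(h))=\operatorname{Th}(\hat h)$, so $E(h)\in\ker\pi$ when $\hat h=0$.

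Conversely, by (4) and Lemma 7, each element of $\ker\pi$ is $E(a)$ for some $a\in M_n(A)_{\rm sa}$ with $\hat a=0$. Put $h=\sum_ia_{ii}$. Then $a-(h\oplus0)$ is a sum of commutators with scalar matrix units. So $E(a)=E(h)$ and $\hat h=0$.

Let $A_0$ be the closure of the set of self-adjoint finite sums of commutators in $A$. Then $T_{\mathbb R}(A)$ is the Banach dual of $A_{\rm sa}/A_0$. Its unit ball is weak\* compact, and its weak\* compact sets are bounded. Hence $V(A)=A_{\rm sa}/A_0$ with the quotient norm topology. In particular, $\hat h=0$ means $h\in A_0$. Lemma 7 and continuity of $E$ then give $E(h)\in\overline{\{0\}}$.

By (5), $[v]=[u]+\operatorname{Th}(\ell(u,v))$ for $v$ near $u$ in $U_n(A)$, so $\pi$ is continuous. The map $\pi\circ E\colon h\mapsto\operatorname{Th}(\hat h)$ is open on $A_{\rm sa}$, and $E$ is continuous. Thus $\pi$ sends neighbourhoods of $0$ to neighbourhoods of $0$. Translations in both groups are homeomorphisms, so $\pi$ is open. ∎

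**Proof of Theorem A(4).** If $h\in A_{\rm sa}$ and $\hat h=0$, then $h$ is a finite sum of commutators by Proposition 6. So $E(h)=0$ by Lemma 7. By Proposition 8, $\pi$ is a topological isomorphism. ∎

**Proof of Theorem B.** Stability follows from A(1).

Suppose that $\phi$ and $\psi$ are approximately unitarily equivalent. Given $u\in U_n(P)$, choose multiplier unitary conjugates $u_k$ of $\phi(u)$ converging to $\psi(u)$. For large $k$, Lemma 1 and (5) give
$$[\psi(u)]-[\phi(u)]=\operatorname{Th}\big(\ell(u_k,\psi(u))\big).$$
By uniform boundedness, the constant $C$ in Lemma 2 is bounded on each compact set of traces. The right-hand side therefore tends to zero, so the left-hand side lies in $\overline{\{0\}}$.

The image of $\operatorname{Th}$ is an open, hence closed, subgroup. It is topologically isomorphic to $V(A)/\rho(\mathrm K_0(A))$. Thus $\overline{\{0\}}=\operatorname{Th}\big(\overline{\rho(\mathrm K_0(A))}\big)$, and A(3) gives the short exact sequence.

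Finally, let $A$ be unital. By Proposition 8, $\pi$ is a continuous open surjection with
$$\pi^{-1}\big(\overline{\{0\}}\big)=\overline{\ker\pi}=\overline{\{0\}} .$$
It therefore induces a topological isomorphism of the Hausdorffisations. ∎
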